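\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\D{{\rm d}}
\def\Res{\mathop{\rm Res}\nolimits}
\def\Log{\mathop{\rm Log}\nolimits}
\def\head#1{\medskip{\it #1}.}

\begin{document}

\begin{center}
{\bf OBSTRUCTIONS TO THE DISCRETIZATION\\ OF PAINLEV\'E EQUATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\it Short title}: Failure of the rule of the degree

\medskip
\noindent {\it Keywords}
\par discrete Painlev\'e property
\par conservation of the degree
\par sixth Painlev\'e equation
\par no-log conditions

\bigskip
{\it {\bf Abstract} --
Conte and Musette conjectured that an equation with the Painlev\'e property
can be discretized to second order without losing this property or raising
the degree. This is disproved.
The sixth Painlev\'e equation can have such a scheme on the lattice $x(t+kh)$
only if $x'^2=x(x-1)(\kappa_1x+\kappa_2)$,
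which excludes the arithmetic and the geometric lattices.
For every order $N\ge2$ and degree $m\ge2$, an equation is given whose
solutions are polynomials and which has no such scheme on any lattice.
An infinite sequence of no-log conditions, common to all schemes which conserve
the degree, is obtained explicitly.}

\tableofcontents

\section{Introduction}

A differential equation with the Painlev\'e property (PP) has infinitely many
discretizations, and one would like rules to locate those which retain the
property. Conte and Musette \cite{CM96,CM98} proposed two.
An equation of order $N$ must become a relation between $N+1$ consecutive
values. The degree of this relation in the two extreme values must equal the
degree $m$ of the equation in its highest derivative.
The second rule rests on their conjecture that every algebraic differential
equation with the PP has a scheme of the same degree which is accurate to second
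order in the stepsize $h$ and retains the PP.

For $N=1$ this follows from the classical theory \cite{PaiLecons},
because the flow is then a birational map between curves on which $u$ has
degree $m$. For $N=2$, the evidence included the first degree equations
d--(P1) and d--(P2), and the equation solved by $u=(K_1x+K_2)^2$,
whose exact scheme has degree two but which also has a linearizable scheme of
degree one \cite{CM96}.

The sixth equation (P6) resisted. The $q$--analogue of Jimbo and Sakai \cite{JS}
is a system, which has degree two when written for one field \cite{CM98}.
Grammaticos and Ramani \cite{GR} then found a scalar equation of degree one,
whose limit is (P6) after a change of the independent variable.
Integrable mappings have since been classified by geometry \cite{Sakai}
and, within certain classes, by the growth of their solutions \cite{HK};
see \cite{GTW} for a recent account of discretization methods.
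These works do not decide whether a given differential equation can be reached
with a given degree, and to our knowledge the conjecture has remained open.

We show that it is false. The ``test'' below is the perturbation of the continuum
limit of \cite{CM96}. We prove that a scheme which fails it has no single valued
solutions converging to the general solution of the differential equation,
so that it cannot have the discrete PP.

\head{Theorem 1} {\it Whatever its four parameters, (P6) can have, on the
lattice $x(t+kh)$, a first degree scheme which is accurate to second order and
passes the test up to $h^2$ only if
\begin{equation}
(\D x/\D t)^2=x(x-1)(\kappa_1x+\kappa_2),\qquad \kappa_1,\kappa_2
\hbox{ constant}.
\label{lattice}
\end{equation}
In particular there is no such difference equation ($x=t$),
no such $q$--difference equation ($x=e^t$),
and none for any algebraic function $x(t)$.}

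\medskip
One could try to save the conjecture by letting the lattice depend on the
equation. This also fails.

\head{Theorem 2} {\it Let $N\ge2$, $m\ge2$ and $w=\D^{N-2}u/\D x^{N-2}$.
The equation
\begin{equation}
\left[2m\,ww_{xx}-(2m-2)w_x^2\right]^m
=w\left[(2m-1)w_x^2-2m\,ww_{xx}\right]^m
\label{example}
\end{equation}
is irreducible, of order $N$ and degree $m$, and all its solutions are
polynomials. On any lattice, every scheme of degree $m$ fails the test at the
order $h^2$ or before, whatever its accuracy.}

\medskip
The difficulty is that the degree of a scheme in the inner values is not bounded,
so infinitely many coefficients are available to cancel logarithms.
We look at solutions with a large derivative, as in the $\alpha$--method of
Painlev\'e \cite{PaiBSMF}. For Theorem 2, the free coefficients disappear in this
limit. For Theorem 1, they only enter through the residues of one rational
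differential, and these residues must add up to zero.

Section \ref{secTest} gives the definitions and proves that the test is
necessary. Section \ref{secNormal} puts all schemes of a given degree in a normal
form and extracts from them a common dominant mapping.
Section \ref{secP6} deals with (P6).
Section \ref{secNoLog} computes no-log conditions of every even order for the
dominant mapping, and section \ref{secExamples} derives from them Theorem 2 and
further counterexamples.

\section{Schemes and the discrete Painlev\'e test}
\label{secTest}

Let $F=0$ be an equation of order $N$, with $F$ an irreducible polynomial in $u$
and its derivatives, analytic in $x$, of degree $m$ in the highest derivative.
A {\it lattice} is a nonconstant analytic function $x(t)$, sampled at the points
$t+kh$. The equation is rewritten in the variable $t$.

\head{Definition} A {\it scheme} is an equation $E=0$, polynomial in the values
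$u(t+kh)$, $k=-N/2,\dots,N/2$, with coefficients analytic in $t$ and meromorphic
at $h=0$, whose expansion on an arbitrary analytic function $u$ is
$E=E_0+hE_1+\cdots$, with $E_0$ a nonzero multiple of $F$.
Its {\it degree} is the larger of its degrees in the two extreme values.
It is {\it accurate to second order} if $E_1$ vanishes on the solutions of $F=0$.

\medskip
The test \cite{CM96} substitutes $u=\sum h^nu_n$.
Then $u_0$ solves $F=0$, and each further $u_n$ solves a linear equation of
order $N$. Call a circle $\gamma$ {\it admissible} for $u_0$ if it surrounds no
fixed singularity, $u_0$ is holomorphic along it, and
$\partial E_0/\partial u^{(N)}$ does not vanish on it.

\head{Definition} The scheme {\it passes the test up to $h^n$} if
$u_0,\dots,u_n$ are single valued along every admissible circle,
for all values of the constants of integration.

\medskip
Let $u_n(t;{\bf c})$ denote the coefficients for which $u_0$ has initial data
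${\bf c}$ at a base point of $\gamma$ and the others have zero initial data.
It is enough to test these, since the other choices amount to replacing ${\bf c}$
by a series in $h$.

The discrete PP of \cite{CM96,CM98} is the absence of movable branching in the
general solution for small $h$. What the general solution is, and whether it has
an expansion in $h$, can be debated. The next lemma only assumes that it tends to
the continuous one.

\head{Lemma 1} {\it Assume that the test fails along $\gamma$.
For ${\bf c}$ near the data of $u_0$ and outside a proper analytic subset,
$u_0(t;{\bf c})$ is not the uniform limit, along any sequence $h\to0$,
of solutions of the scheme which are holomorphic and single valued in a fixed
neighborhood of $\gamma$.}

\head{Proof} Let $U$ be such solutions and ${\bf c}_h\to{\bf c}$ their initial
data. Cut $\gamma$ at the base point and put
$\Delta_M=U-\sum_{n\le M}h^nu_n(t;{\bf c}_h)$.
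We show by induction that $\Delta_M=O(h^{M+1})$ near the cut circle.
The bound $\Delta_M=O(h^M)$ is clear for $M=0$, and otherwise follows from the
previous step.

Write $E$ as a polynomial in difference quotients $D_ju$ of orders
$j=0,\dots,N$. Its coefficients are then holomorphic at $h=0$.
The truncated series solves the scheme up to $O(h^{M+1})$, so by subtraction
\[
\sum_j\alpha_jD_j\Delta_M=O(h^{M+1}),
\]
where the $\alpha_j$ are bounded and $\alpha_N$ tends to
$\partial E_0/\partial u^{(N)}\ne0$.
On a slightly smaller neighborhood, Cauchy's estimates give
$D_j\Delta_M=\Delta_M^{(j)}+O(h^{M+1})$.
Thus $\Delta_M$ solves a regular linear differential equation with zero initial
data and right-hand side $O(h^{M+1})$, which proves the bound.

Let $n$ be the first order at which the jump of $u_n(t;{\bf c})$ along $\gamma$
is not identically zero in $(t,{\bf c})$.
Since $U$ has no jump, that of $u_n(t;{\bf c}_h)$ is $O(h)$.
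Hence that of $u_n(t;{\bf c})$ vanishes, which confines ${\bf c}$ to a proper
analytic subset. $\Box$

\medskip
All circles used below are arbitrarily small and centered at a generic point,
so the branching which they detect is movable.

\section{Normal form and dominant mapping}
\label{secNormal}

Let $N\ge2$, and let $w$ be the central difference quotient of $u$ of order
$N-2$. Together with quotients $z=(z_0,\dots,z_{N-3})$ of lower orders,
it gives coordinates for the $N-1$ inner values.
For $N=2$, one has $w=u$ and there is no $z$.
With $\overline w=w(t+h)$ and $\underline w=w(t-h)$, define
\[
p_+={\overline w-w\over h},\quad p_-={w-\underline w\over h},\quad
p={p_++p_-\over2},\quad r={p_+-p_-\over h},
\]
\[
\pi_{2j}=(p_+p_-)^j,\qquad \pi_{2j+1}=(p_+p_-)^jp.
\]

\head{Lemma 2} {\it Every scheme of degree at most $m$ has the form
\begin{equation}
E=\sum_{k=0}^m\sum_{l=0}^{2k}\lambda_{kl}(t,h,z,w)\,r^{m-k}\pi_l,
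\label{normal}
\end{equation}
with $\lambda_{kl}$ polynomial in $(z,w)$ and holomorphic at $h=0$.}

\head{Proof} For fixed $(z,w)$, the two extreme values are affine functions of
$p_+$ and of $p_-$ respectively.
So $E$ lies in the space of polynomials of degree at most $m$ in each of $p_\pm$,
which has dimension $(m+1)^2$.
The $(m+1)^2$ products $r^{m-k}\pi_l$ belong to this space.
They form a basis because their limits $w''^{\,m-k}w'^{\,l}$ are linearly
independent. For the same reason, a pole of the $\lambda_{kl}$ at $h=0$ would be
a pole of the expansion of $E$. $\Box$

\medskip
Consequently no scheme has degree less than $m$.
For a scheme of degree $m$, the factor $E_0/F$ cannot contain $w''$.
It divides $\lambda_{00}(t,0,z,w)$, so it only depends on $(t,z,w)$.
Up to this factor, the {\it dominant polynomial}
\[
\Pi(A)=\sum_{k=0}^m\lambda_{k,2k}(t,0,z,w)A^{m-k}
\]
is determined by the differential equation: it is the coefficient of $w'^{\,2m}$
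in $F$ after the substitution $w''=Aw'^2$.

Choose a generic point $t_0$ and a generic polynomial $P(t)$ of degree $N-3$
(zero if $N=2$), and put
\begin{equation}
t=t_0+\varepsilon v,\qquad h=\varepsilon H,\qquad
u=P(t)+\varepsilon^{N-2}y(v).
\label{scaling}
\end{equation}
Then $\varepsilon^{2m}E$ is holomorphic in $(\varepsilon,H)$.
At $\varepsilon=0$, the variables $t$ and $z$ are frozen, and only the terms
$l=2k$ of (\ref{normal}) remain. Each root $A(w)$ of $\Pi$ gives a factor
\begin{equation}
\overline w-2w+\underline w=A(w)(\overline w-w)(w-\underline w),
\label{dominant}
\end{equation}
in which the bars now denote the shifts $v\to v\pm H$.
We call it the {\it dominant mapping}. It is the same for all schemes of degree
$m$, and its continuum limit is Painlev\'e's simplified equation
\begin{equation}
w_{vv}=A(w)w_v^2.
\label{simplified}
\end{equation}

\head{Lemma 3} {\it Let $A$ be a simple root of $\Pi$, and $R(v)$ a nonconstant
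solution of (\ref{simplified}) holomorphic at $v=0$.
If a scheme of degree $m$ passes the test up to $h^n$, then in every formal
solution $W=R+HW_1+\cdots$ of (\ref{dominant}), the coefficients $W_1,\dots,W_n$
are single valued around $v=0$.}

\head{Proof} On a small circle centered at $v=0$, the product
$\Pi'(A)R'^{\,2m-2}$ does not vanish.
This is the derivative of the scaled equation with respect to its highest
derivative at $\varepsilon=0$.
The coefficients of the formal solution with given initial data therefore depend
analytically on $\varepsilon$ along the circle.
For small $\varepsilon\ne0$ they are, up to powers of $\varepsilon$ and the term
$P$, those of the test along an admissible circle, so their jumps vanish.
By continuity the jumps vanish at $\varepsilon=0$. $\Box$

\head{Remarks}
\begin{enumerate}
\item
A change of lattice multiplies $w$ by a power of $\D x/\D t$ and adds lower
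derivatives, which are frozen at $\varepsilon=0$.
It therefore only replaces $R$ by an affine function of $R$.
\item
The equations considered below do have schemes of their own degree,
obtained by taking the $\lambda_{kl}$ independent of $h$.
The content of the conjecture is that one of their schemes retains the PP.
\end{enumerate}

\section{The sixth Painlev\'e equation}
\label{secP6}

In this section $N=2$, $m=1$, and a prime denotes $\D/\D t$.
By Lemma 2, the equation is $u''=G\equiv Au'^2+Bu'+C$,
and a scheme accurate to second order is
\begin{equation}
r=(A+h^2A_2)p_+p_-+(B+h^2B_2)p+C+h^2C_2+O(h^3),
\label{first}
\end{equation}
where $A_2,B_2,C_2$ are arbitrary rational functions of $u$ depending on $t$.
One has $r=u''+h^2u''''/12+\cdots$, $p=u'+h^2u'''/6+\cdots$ and
$p_+p_-=p^2-h^2r^2/4$.
We may take $u_1=0$. Writing $u$ for $u_0$ and $\phi$ for $u_2$, we get
\begin{align}
L\phi&\equiv\phi''-G_{u'}\phi'-G_u\phi=S,\label{order2}\\
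S&=A_2u'^2+B_2u'+C_2+\tfrac16G_{u'}u'''-\tfrac14Au''^2-\tfrac1{12}u''''.
\nonumber
\end{align}

\subsection{The residues of $A_2$}

\head{Lemma 4} {\it Assume that (\ref{first}) passes the test up to $h^2$.
At a value of $u$ where $A,B,C$ are holomorphic, $A_2\,\D u$ has no residue.
If near $u=0$
\begin{gather}
A={1\over2u}+a_0+a_1u+\cdots,\qquad B=b_0+b_1u+\cdots,\nonumber\\
C=-\theta^2f^2\Big({1\over2u}+a_0\Big)+c_1u+\cdots,
\label{local}
\end{gather}
with $\theta$ constant and $f'=b_0f$, $f\ne0$, then
\begin{equation}
\Res_{u=0}A_2\,\D u=-{f''\over8f}-{\theta^2f^2\over4}(a_1+2a_0^2).
\label{residue}
\end{equation}}

\head{Proof} We build one local choice of $A_2,B_2,C_2$ which produces no
branching, then compare it with the given one.

{\it First step}. Write $G=(u'^2-\theta^2f^2)/(2u)+g$, so that
\[
g=a_0(u'^2-\theta^2f^2)+b_0u'+ug_1,\qquad g_1=a_1u'^2+b_1u'+c_1+O(u).
\]
Let ${\cal N}=\D/\D t-2(a_0u'+b_0)$. For any function $u$ one has the identity
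\begin{equation}
{\cal N}\big(u(u''-G)\big)=u\,(u'''-\Sigma_1u''-\Sigma_0),
\label{third}
\end{equation}
\[
\Sigma_1=g_{u'}+2(a_0u'+b_0),\qquad
\Sigma_0=u'(g_u+g_1)+g_t-2(a_0u'+b_0)g.
\]
The solutions thus obey a third order equation which is regular at $u=0$.
Linearizing (\ref{third}) at a solution gives ${\cal N}(uL\phi)=uL_3\phi$,
with $L_3$ a monic third order operator with holomorphic coefficients.
If $\theta\ne0$, the zeros of $u$ are simple, with $u'^2=\theta^2f^2$.
Hence every solution of (\ref{order2}) is holomorphic at a zero of $u$,
provided $uS$ is holomorphic and ${\cal N}(uS)$ vanishes there.

{\it Second step}. Try
\[
A_2^*=\hat a/u,\qquad B_2^*=\hat b/u,\qquad C_2^*=\hat c/u+\hat d,
\]
with $\hat a,\hat b,\hat c,\hat d$ functions of $t$, and call $S^*$ the
corresponding right-hand side. Then
\[
uS^*=\hat au'^2+\hat bu'+\hat c+\hat du+\tfrac16(u'+ug_{u'})u'''
-\tfrac14uAu''^2-\tfrac1{12}uu''''.
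\]
At a zero of $u$, put $\xi=u'=\pm\theta f$ and $\eta=u''$. One finds
\begin{align}
{\cal N}(uS^*)={}&(2\hat a\xi+\hat b)\eta
+\tfrac1{12}\big(\xi u''''-\eta u'''-2b_0\xi u'''+3b_0\eta^2\big)\nonumber\\
&+\hat a'\xi^2+\hat b'\xi+\hat c'+\hat d\xi
-2(a_0\xi+b_0)(\hat a\xi^2+\hat b\xi+\hat c).
\label{condition}
\end{align}
At this point $u'''=\Sigma_1\eta+\Sigma_0$ and
$u''''=4a_0\eta^2+\Omega\eta+\Omega_0$, where $\Omega_0$ does not depend on
$\eta$ and
\begin{align*}
\Sigma_1&=4a_0\xi+3b_0,\\
\Sigma_0&=2\xi(a_1\xi^2+b_1\xi+c_1)-4a_0b_0\xi^2+(b_0'-2b_0^2)\xi,\\
\Omega&=\Sigma_1^2+\xi\,\partial_u\Sigma_1+\partial_t\Sigma_1
+\partial_{u'}\Sigma_0,\\
\partial_u\Sigma_1&=2a_1\xi+b_1,\qquad \partial_t\Sigma_1=4a_0'\xi+3b_0',\\
\partial_{u'}\Sigma_0&=6a_1\xi^2+4b_1\xi+2c_1+2a_0'\xi+b_0'-2a_0b_0\xi
-2(a_0\xi+b_0)(2a_0\xi+b_0).
\end{align*}
The part of $\Omega$ which is even in $\xi$ is therefore
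$(12a_0^2+8a_1)\xi^2+2c_1+4b_0'+7b_0^2$.

The terms in $\eta^2$ cancel in (\ref{condition}). The coefficient of $\eta$ is
\[
2\hat a\xi+\hat b+\tfrac1{12}(\xi\Omega-\Sigma_0-2b_0\xi\Sigma_1),
\]
and its odd part in $\xi$ is
\[
\xi\Big[2\hat a+\tfrac12(a_1+2a_0^2)\xi^2+\tfrac14(b_0'+b_0^2)\Big].
\]
Since $b_0'+b_0^2=f''/f$, this vanishes if $\hat a$ is the right-hand side of
(\ref{residue}). The even part fixes $\hat b$.
In the term free of $\eta$, the even part is a linear differential equation for
$\hat c$, and the odd part fixes $\hat d$.
With these choices, which are analytic in $\theta$, (\ref{condition}) vanishes
for both signs of $\xi$ and all $\eta$.

{\it Third step}. Apply the scaling (\ref{scaling}).
The simplified equation has a solution $R=v^2+\cdots$.
Consider the solutions $u$ with the same initial data as $R$ at a point of a
small circle centered at $v=0$.
As $\Sigma_1$ and $\Sigma_0$ have degrees at most one and three in $u'$,
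the scaled third order equation is regular at $\varepsilon=0$.
So, for small $\varepsilon$, $u$ is holomorphic and close to $R$ in the whole
disc. The solutions $\phi^*$ of $L\phi^*=S^*$ are then single valued on the
circle if $\theta\ne0$, and by continuity also if $\theta=0$.

It follows that the solutions $\psi=\phi-\phi^*$ of
\[
L\psi=(A_2-A_2^*)u'^2+(B_2-B_2^*)u'+C_2-C_2^*
\]
are single valued on the circle. At $\varepsilon=0$ this equation becomes
\[
(\psi/R_v)_{vv}=(A_2-A_2^*)(t_0,R)\,R_v.
\]
Hence $\oint(A_2-A_2^*)\,\D R=0$, which is (\ref{residue}).
At a value $u=e$ where $A,B,C$ are holomorphic, the same comparison applies with
$A_2^*=B_2^*=C_2^*=0$ and $R=e+v+\cdots$. $\Box$

\subsection{Moving the singular values to the origin}

The transformations $U=u-x(t)$ and $U=1/u$ preserve the form (\ref{first}) and
the result of the test. We need their effect on $A_2$.
A tilde marks the quantities attached to $U$.

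For $U=u-x$, let $r_x$ be the second difference quotient of $x(t)$.
Then $p_+p_-$ equals $\tilde p_+\tilde p_--h^2r_x\tilde r/2$ plus an affine
function of $\tilde p$. Solving (\ref{first}) for $\tilde r$ gives
\begin{equation}
\tilde A_2=A_2-\tfrac12x''A^2.
\label{shift}
\end{equation}

For $U=1/u$, put $s_\pm=1/(hp_\pm)$, and let $A_h,B_h,C_h$ be the full
coefficients in (\ref{first}). The scheme reads
\[
s_--s_+=A_h+\tfrac12hB_h(s_++s_-)+h^2C_hs_+s_-,
\]
and $\tilde s_\pm=\mp u-u^2s_\pm$. Substitution yields
$(1+h^2C_h/u)\tilde A_h=2u-u^2A_h+h^2C_h$, whence
\begin{equation}
\tilde A_2\,\D U=\big(A_2+C/u^2-AC/u\big)\,\D u.
\label{inverse}
\end{equation}

\subsection{Proof of Theorem 1}

Put $\ell=1/x+1/(x-1)$. In the variable $t$, the coefficients of (P6) are
\[
A={1\over2}\Big({1\over u}+{1\over u-1}+{1\over u-x}\Big),\qquad
B={x''\over x'}-x'\Big(\ell+{1\over u-x}\Big),
\]
\[
C={x'^2u(u-1)(u-x)\over2x^2(x-1)^2}
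\Big[\theta_\infty^2-{\theta_0^2\,x\over u^2}+{\theta_1^2(x-1)\over(u-1)^2}
+{(1-\theta_x^2)x(x-1)\over(u-x)^2}\Big].
\]
In each of the variables $u$, $u-1$, $u-x$, $1/u$, the equation has the form
(\ref{local}) with $\theta=\theta_j$, and with the following values of $f$ and
$\nu=a_1+2a_0^2$:
\[
\begin{array}{c|cccc}
j&0&1&x&\infty\\ \hline
f_j&x'/(x-1)&x'/x&x'&x'/(x(x-1))\\
\nu_j&1/x&1/(1-x)&1/(x(x-1))&x
\end{array}
\]
Let $\omega_j=-f_j''/(8f_j)-\theta_j^2f_j^2\nu_j/4$.
By Lemma 4, the residues of $A_2\,\D u$ at $0$ and $1$ are $\omega_0$ and
$\omega_1$.
At $u=x$, the residue of $A^2\,\D u$ is $\ell/2$, so by (\ref{shift}) that of
$A_2\,\D u$ is $\omega_x+\ell x''/4$.
By (\ref{inverse}), the residue at infinity is $\omega_\infty+\Gamma$,
where $\Gamma$ is the coefficient of $1/u$ in the expansion of $C/u^2-AC/u$ for
large $u$:
\[
\Gamma={1\over4}\sum_j\theta_j^2f_j^2\nu_j-{x'^2\over4x(x-1)}.
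\]
All other residues vanish.
But $A_2\,\D u$ is a rational differential, so its residues add up to zero.
The four parameters cancel from the sum, and there remains
\[
-{1\over8}\sum_j{f_j''\over f_j}+{\ell x''\over4}-{x'^2\over4x(x-1)}=0.
\]
From the table,
\[
\sum_j{f_j''\over f_j}
=4{x'''\over x'}-6\ell x''+x'^2\Big(4\ell^2-{6\over x(x-1)}\Big),
\]
and the condition becomes
\[
{x'''\over x'}-2\ell x''+x'^2\Big(\ell^2-{1\over x(x-1)}\Big)=0.
\]
With $x'^2=x(x-1)Z(x)$, the left-hand side equals
$\frac12x(x-1)\,\D^2Z/\D x^2$. So $Z$ is affine, which is (\ref{lattice}).

For $x=t$ and $x=e^t$, $Z$ equals $1/(x(x-1))$ and $x/(x-1)$, which are not
affine. Finally, the right-hand side of (\ref{lattice}) has at least two distinct
roots, so its nonconstant solutions are elliptic or trigonometric functions,
never algebraic ones. $\Box$

\head{Remarks}
\begin{enumerate}
\item
The generic solution of (\ref{lattice}) is the square of a Jacobi function
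${\rm sn}$ of an affine function of $t$.
\item
The limit of the equation of Grammaticos and Ramani \cite{GR} has the singular
values $\pm1,\pm e^t$. Their cross-ratio is $x=\tanh^2(t/2)$, and
$x'^2=x(x-1)^2$ as (\ref{lattice}) requires.
A change of independent variable was thus unavoidable.
\item
The program of \cite{CM98} asks for a discrete (P6) which has degree one and
passes the test. In the canonical variable $x$, no difference or $q$--difference
scheme accurate to second order meets both requirements.
\end{enumerate}

\section{No-log conditions of the dominant mapping}
\label{secNoLog}

We return to arbitrary $N\ge2$ and $m$. A prime now denotes $\D/\D v$.
Let $R$ be as in Lemma 3, with a critical point at $v=0$.
After an affine change of $w$,
\[
R=v^n(1+\rho_1v+\rho_2v^2+\cdots),\qquad n\ge2.
\]

\head{Theorem 3} {\it Let $k$ be the least odd integer such that $\rho_k\ne0$.
If $n$ does not divide $k$, then on any lattice no scheme of degree $m$ passes
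the test up to $h^{k+1}$.
In particular $\rho_1=0$ is always necessary, and if $n$ is even, $R$ must be an
even function.}

\head{Proof} By Lemma 3 and the first remark which follows it, it suffices to
treat the dominant mapping, which we write as
\[
{\cal Z}\equiv{1\over W-\underline W}-{1\over\overline W-W}-A(W)=0.
\]
Here $A(W)$ is $R''/R'^2$ evaluated at $V=R^{-1}(W)=v+O(H)$.
We work with formal series in $H$ whose coefficients are Laurent series in $v$.

At the order $H^j$, the mapping expresses $(W_j/R')''$ in terms of the previous
coefficients. Define $W$ by integrating twice term by term, without constants of
integration, and discarding the terms $v^{-1}$ and $v^{-2}$ which would give
logarithms. If the test is passed up to $h^{k+1}$, nothing is discarded up to
$H^{k+1}$, so that ${\cal Z}=O(H^{k+2})$.

{\it The action}. Put
\[
\Lambda=\Log{\overline W-W\over H\,R'(V)}=O(H),\qquad
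J=\Res_{v=0}\Lambda\,\D v=\sum J_jH^j.
\]
The residue of a derivative is zero, so the residue is invariant under the formal
shift $v\to v+H$. Since $\D\Log R'(V)=A(W)\,\D W$, a variation of $W$ at fixed
$R$ gives
\begin{equation}
\delta J=\Res{\cal Z}\,\delta W\,\D v.
\label{variation}
\end{equation}
The operator ${\cal E}=v\partial_v+H\partial_H$ commutes with the shift.
Applying it to $\Lambda$ gives in the same way
\[
(H\partial_H-1)J=\Res{\cal Z}\,{\cal E}W\,\D v.
\]
The test therefore requires $J_{k+1}=0$.

{\it Value of $J_{k+1}$}. The construction commutes with a common dilation of $v$
and $H$. So $J_{k+1}$ is a polynomial in the $\rho_j$, homogeneous of weight $k$
when $\rho_j$ has weight $j$.
Every monomial of weight $k$ other than $\rho_k$ contains some $\rho_j$ with $j$
odd and $j<k$, and vanishes.
Thus $J_{k+1}$ is $\rho_k$ times its derivative with respect to $\rho_k$ at
$R=v^n$.

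For $R=v^n$, one has $A=(1-1/n)/W$, and the series $W$ is
\begin{equation}
W^0=\prod_{j=1}^n\Big(v+\big(j-\tfrac{n+1}2\big)H\Big).
\label{factorial}
\end{equation}
Indeed $W^0/(W^0-\underline W^0)$ and $W^0/(\overline W^0-W^0)$ are equal to
$(v\pm\frac{n-1}2H)/(nH)$, so that ${\cal Z}=0$ exactly,
and for $j\ge1$ the quotient $W^0_j/R'$ contains neither $v^0$ nor $v^1$.
By (\ref{variation}), only the explicit dependence of $\Lambda$ on $\rho_k$
contributes. To first order in $\rho_k$,
\[
\Log R'(V)=\Log\big(nW^{1-1/n}\big)+{k+1\over n}\,\rho_kW^{k/n}.
\]
Hence
\begin{equation}
J_{k+1}=-{k+1\over n}\,\mu\,\rho_k,
\label{nolog}
\end{equation}
where $\mu$ is the coefficient of $H^{k+1}/v$ in $(W^0)^{k/n}$.

{\it The number $\mu$ is not zero}. Put $H=1$, $s=k/n$ and $\varphi=\pi s$,
so that $\sin\varphi\ne0$ and $e^{in\varphi}=-1$.
Express $\mu$ as an integral over a large circle, and shrink the circle onto the
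segment which carries the zeros of $W^0$:
\[
\mu=-{1\over\pi}\sum_{j=1}^{n-1}I_j\sin j\varphi,\qquad
I_j=\int_0^1\Big({\Gamma(j+\tau)\Gamma(n-j+1-\tau)\over
\Gamma(\tau)\Gamma(1-\tau)}\Big)^s\D\tau.
\]
For a geometric sequence $I_j=\zeta^j$ with $\zeta>0$, one would have
\[
\sum_{j=1}^{n-1}I_j{\sin j\varphi\over\sin\varphi}
={\zeta(1+\zeta^n)\over1-2\zeta\cos\varphi+\zeta^2}\ge{\zeta\over4}
={I_1\over4}.
\]
This linear inequality extends to the closed convex cone generated by such
sequences. The cone is stable under termwise products.
It contains every sequence $(\beta\pm j)^{-s}$ with $\beta\pm j>0$, because
$X^{-s}=\int_0^\infty e^{-X\sigma}\sigma^{s-1}\D\sigma/\Gamma(s)$.
By Gauss's product for the Gamma function, it contains the above integrand for
each $\tau$, hence the actual sequence $I_j$.
(This property of the powers of $\Gamma$ is known, see \cite{Berg}.)
Therefore $-\pi\mu/\sin\varphi\ge I_1/4>0$, and $J_{k+1}\ne0$. $\Box$

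\head{Remark} For $k=1$, one has $\mu=-(n^2-1)/24$ and
$J_2=(n^2-1)\rho_1/(12n)$.
The first condition says that the Schwarzian of $R$ has no residue at a critical
point. This case, which does not need the last part of the proof,
is enough for Theorem 2.

\section{Counterexamples valid on every lattice}
\label{secExamples}

\subsection{Proof of Theorem 2}

Equation (\ref{example}) has the form $X^m=wY^m$, where $X$ and $Y$ are
independent linear forms in $w_{xx}$ and $w_x^2$ over ${\mathbb C}(w)$.
It factors into $m$ equations $w_{xx}=Aw_x^2$, whose $m$ roots $A$ are distinct
and conjugate over ${\mathbb C}(w)$.
Since $m\ge2$, its coefficients have no common factor in $w$, so it is
irreducible.

For $w=y^m$ one has
\[
X=2m^2y^{2m-1}y_{xx},\qquad Y=m^2y^{2m-2}(y_x^2-2yy_{xx}).
\]
For a suitable choice of the root $y$, a nonzero solution thus obeys
$2(1+y)y_{xx}=y_x^2$. Therefore all solutions are given by
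\[
w=\big((K_1x+K_2)^2-1\big)^m,
\]
and $u$ is a polynomial.
The simplified equation has the solution $R=(v^2-1)^m$.
At its critical point $v=1$, one has $n=m$ and $\rho_1=m/2\ne0$.
Theorem 3 applies with $k=1$. $\Box$

\subsection{The family $u=R(K_1x+K_2)$}

For $R$ rational and nonconstant, $u=R(K_1x+K_2)$ solves a second order equation
with the PP. It is obtained by substituting $A=u_{xx}/u_x^2$ in the minimal
polynomial of $R''/R'^2$ over ${\mathbb C}(R)$, whose roots are simple.

\head{Corollary 1} {\it If $R$ is a polynomial, the conjecture holds for this
equation if and only if $R$ is an affine function of a power $(v-v_1)^n$.}

\head{Proof} Let $R'$ be proportional to $\prod(v-v_j)^{n_j-1}$.
At the critical point $v_i$,
\[
{n_i+1\over n_i}\,\rho_1=\sum_{j\ne i}{n_j-1\over v_i-v_j}.
\]
If there are at least two critical points, take for $v_i$ a vertex of their
convex hull. All the terms lie in one open half plane, so $\rho_1\ne0$.

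Otherwise $R$ is, up to affine changes, $v^n$.
Then (\ref{dominant}) with $A=(1-1/n)/w$ is itself a scheme of degree one,
accurate to second order by symmetry.
It has the polynomial general solution (\ref{factorial}),
with $v=K_1x+K_2$ and $H=K_1h$. $\Box$

\medskip
The supporting example $R=v^2$ of \cite{CM96} is thus exceptional.
Likewise the conjecture fails for every rational $R$ which has two finite
critical points of even order with finite critical values.
Indeed $R$ would be even about both, hence periodic.

\subsection{Quadratic transforms of the fifty equations}

\head{Corollary 2} {\it Let $y$ solve one of the fifty equations of Gambier
\cite{Gambier}, for instance one of the six Painlev\'e equations.
For generic constants $y_1,y_2$, the function $u=((y-y_1)/(y-y_2))^2$ solves a
second degree equation with the PP, for which the conjecture fails on every
lattice.}

\head{Proof} Let $a(x,y)$ be the coefficient of $y_x^2$ in the equation for $y$.
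The two determinations of $\sqrt u$ give two first degree equations for $u$,
whose product is rational in $u$.
The simplified equation for $y$ has the solution
$y_1+v+a(x_0,y_1)v^2/2+\cdots$. For $u$, this gives $n=2$ and
\[
\rho_1=a(x_0,y_1)-{2\over y_1-y_2}\ne0.
\]
Then $A=1/(2u)+\rho_1/(2\sqrt u)+\cdots$ in the normalization of section
\ref{secNoLog}. The two roots of $\Pi$ are distinct and conjugate,
and Theorem 3 applies. $\Box$

\subsection{An example of the minimal degree}

The function $u=(1+1/v)^2$, $v=K_1x+K_2$, is the general solution of
\begin{equation}
(2uu_{xx}-u_x^2)^2=u\,(2uu_{xx}-3u_x^2)^2.
\label{small}
\end{equation}
At $v=-1$ one has $n=2$ and $\rho_1=2$, so degree two is impossible.
Degree three is sufficient. With $y=1+1/v$, take the staggered product
$u=y(x-h/2)\,y(x+h/2)$, as in (\ref{factorial}), and put $Y=y(x-h/2)$.
The values of $1/(y-1)$ are in arithmetic progression, which gives
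\[
{2\over u-\underline u}={1\over u-Y}+{1\over u-Y^2},\qquad
{2\over u-\overline u}={1\over u-u/Y}+{1\over u-u^2/Y^2}.
\]
For fixed $u$, both $\underline u$ and $\overline u$ have degree three in $Y$.
Eliminating $Y$ therefore gives an equation of degree at most three in each.

This curve passes through $\underline u=\overline u=u$ only for $Y=\pm\sqrt u$,
along two smooth branches. On them,
\[
{1\over u-\underline u}+{1\over u-\overline u}\ \to\
{1\over2u}+{1\over Y(Y-1)}.
\]
These two limits are the roots $A$ of (\ref{small}), which is thus the continuum
limit. The involution $Y\to u/Y$ exchanges $\underline u$ and $\overline u$,
so the scheme is accurate to second order.
Its two-parameter solution is rational in $x$ and $h$.
The least degree of a scheme of (\ref{small}) which retains the PP is therefore
exactly three.

\section{Conclusion}

The conjecture on the conservation of the degree holds at first order,
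but it fails at second order for every degree, and at every higher order for
every degree $m\ge2$.
Before imposing the degree, one should check the conditions of Theorem 3 on the
simplified equation. For (P6), one must first choose a lattice which obeys
(\ref{lattice}).

Three questions are not settled here.
We have proved that (\ref{lattice}) is necessary, not that it is sufficient.
Theorem 1 does not cover schemes which are only accurate to first order,
although Theorems 2 and 3 do.
Finally, the conjecture remains open for first degree equations if the lattice
may be chosen freely.

\end{document}
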